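\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Singularity theorems for nonlocal nonlinear equations]{A short proof of the singularity theorems for nonlocal nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of two theorems of Kim and Lee on equations of fractional $p$-Laplace type: the removability of sets of capacity zero and the classification of isolated singularities. Both are derived from one De Giorgi lemma, which holds across the singular set thanks to a bounded test function with an additive cut-off. The argument also gives the logarithmic lower bound in the critical case $sp=n$.
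\end{abstract}

\maketitle

\section{Introduction}

Serrin~\cite{Ser64,Ser65} proved two basic facts about quasilinear equations modeled on the $p$-Laplace equation. A closed set of capacity zero is removable for sufficiently integrable solutions, and a positive solution with a non-removable isolated singularity is comparable to the fundamental solution. Kim--Lee~\cite{KL24} extended these facts to nonlocal equations. The purpose of this note is to prove their theorems by an elementary argument that assumes no regularity theory.

Let $n\geq1$, $0<s<1<p<\infty$ and $sp\leq n$, and let $\Omega\subset\R^n$ be open. The equation under study is
\begin{equation}\label{eq-main}
\mathcal{L}u+b(x,u)=0,\qquad \mathcal{L}u(x)=2\,\mathrm{p.v.}\int_{\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))k(x,y)\dd y.
\end{equation}
The kernel $k$ is measurable and symmetric, and for some $\Lambda\geq1$
\begin{equation}\label{eq-ell}
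\Lambda^{-1}|x-y|^{-n-sp}\leq k(x,y)\leq\Lambda|x-y|^{-n-sp}.
\end{equation}
The function $b$ is measurable, and for some $\varepsilon\in(0,sp)$
\begin{equation}\label{eq-str}
|b(x,z)|\leq b_1(x)|z|^{p-1}+b_2(x),\qquad 0\leq b_1,b_2\in L^{n/(sp-\varepsilon)}(\Omega).
\end{equation}
Weak solutions and capacities are defined in Section~\ref{sec-pre}. The first result is \cite[Theorem~1.1]{KL24}.

\begin{theorem}\label{thm-rem}
Suppose that either $(t,q)=(s,p)$, or $s<t<1$ and $q>p$. Put $\theta=q(p-1)/(q-p)$, with $\theta=\infty$ if $q=p$. Let $E\subset\Omega$ be relatively closed and of $(t,q)$-capacity zero, and let $u$ be a continuous weak solution of \eqref{eq-main} in $\Omega\setminus E$. If $u\in L^{(1+\delta)\theta}(\Omega\setminus E)$ for some $\delta>0$, then $u$ agrees a.e.\ with a continuous weak solution of \eqref{eq-main} in $\Omega$.
\end{theorem}

When this conclusion holds, the singularity is called \emph{removable}. For the second result we write
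\[
\tau=\frac{n-sp}{p-1},\qquad \Gamma(r)=\begin{cases}r^{-\tau}&\text{if }sp<n,\\ \log(1/r)&\text{if }sp=n.\end{cases}
\]

\begin{theorem}\label{thm-iso}
Let $0\in\Omega$, and let $u$ be a continuous weak solution of \eqref{eq-main} in $\Omega\setminus\{0\}$ which is bounded below there. If the singularity is not removable, then there is $C\geq1$ such that
\[
C^{-1}\Gamma(|x|)\leq u(x)\leq C\,\Gamma(|x|)\quad\text{for all small }x\neq0.
\]
\end{theorem}

For $sp<n$ this is \cite[Theorem~1.3]{KL24}. For $sp=n$ the upper bound is \cite[Theorem~1.5]{KL24}, while the lower bound was left open in that paper.

We recall the earlier work. The proof of Theorem~\ref{thm-rem} in \cite{KL24} follows Serrin. It establishes Caccioppoli estimates for test functions glued from two powers of $u$ and runs Moser's iteration. A second family of Caccioppoli estimates then gives access to the H\"older and Harnack theory of Cozzi~\cite{Coz17}, which is needed in both theorems. Kim~\cite{Kim25} adapted the Moser argument to nonlocal minimal graphs. Bj\"orn--Bj\"orn--Kim~\cite{BBK25} gave a short proof of removability for solutions that are already assumed to have finite energy near $E$. B\^ocher and Liouville theorems for linear operators are in \cite{KL25}. For $b=0$, bounds like those of Theorem~\ref{thm-iso} are closely related to the Wolff potential estimates of Kuusi--Mingione--Sire~\cite{KMS15}. None of these results is used below.

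Our proof rests on the test function
\[
\varphi=(\zeta-u^{-\delta})_+\qquad(\varphi=0\text{ where }u\leq1),
\]
where $0\leq\zeta\leq1$ is a cut-off function. The increments of $u$ and $\varphi$ can have opposite signs only if the increment of $u^{-\delta}$ is smaller than that of $\zeta$. So the negative part of the energy is bounded pointwise by a multiple of $u^{(1+\delta)(p-1)}|\zeta(x)-\zeta(y)|^p$, and this is exactly what the hypothesis of Theorem~\ref{thm-rem} controls. The positive part directly bounds the measure of a level set. We obtain one De Giorgi lemma, valid across $E$, from which boundedness, continuity and the Harnack inequality each follow in a few lines. No Sobolev inequality enters the iteration, so the cases $sp=n$ and $n=1$ need no separate treatment there. The only embedding theorem we quote is Morrey's, to see that $E$ is empty when $tq>n$.

Several ingredients are borrowed. Bounded test functions built from $1-u^{-\delta}$ appear in Kilpel\"ainen--Mal\'y~\cite{KM94}. Caffarelli--Chan--Vasseur~\cite{CCV11} subtract a barrier instead of multiplying by a cut-off. They also exploit the interaction between $\{u>0\}$ and $\{u<0\}$, as does Cozzi~\cite{Coz17}. Inequality \eqref{eq-SV} is taken from Savin--Valdinoci~\cite{SV14}. In Section~\ref{sec-iso}, the invariants $\overline K$ and $K$ and the order of the steps come from \cite{Ser65,KL24}. The maximum point argument there is familiar from the Krylov--Safonov theory, see \cite{CS09}, and the use of the distribution function is in the spirit of Talenti~\cite{Tal79}.

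Section~\ref{sec-pre} fixes the notation, and Section~\ref{sec-reg} contains the De Giorgi lemma. Theorem~\ref{thm-rem} is proved in Section~\ref{sec-rem} and Theorem~\ref{thm-iso} in Section~\ref{sec-iso}.

\section{Preliminaries}\label{sec-pre}

\emph{The assumptions $sp\leq n$, \eqref{eq-ell} and \eqref{eq-str} are in force from now on.} We write $B_r=B_r(0)$ and $v_\pm=\max\{\pm v,0\}$. Let $m=n/(sp-\varepsilon)$, let $m'$ be its conjugate exponent, and let $\gamma=(p-1)m'$. Note that
\begin{equation}\label{eq-exp}
\frac1{m'}+\frac{sp}n=1+\frac\varepsilon n.
\end{equation}

\subsection{Functional inequalities}
We denote the Gagliardo seminorm by $[\,\cdot\,]_{W^{s,p}(G)}$ and set
\[
\D\eta(x)=\int_{\R^n}\frac{|\eta(x)-\eta(y)|^p}{|x-y|^{n+sp}}\dd y,\qquad
T(v)=\left(c_0\int_{\R^n}\frac{|v(y)|^{p-1}}{(1+|y|)^{n+sp}}\dd y\right)^{1/(p-1)},
\]
where $c_0$ is chosen so that $T(1)=1$. The tail space $L^{p-1}_{sp}(\R^n)$ is defined by $T(v)<\infty$. If $0<|A|<\infty$ and $x\in\R^n$, then at least half of the ball with center $x$ and volume $2|A|$ lies outside $A$. Hence
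\begin{equation}\label{eq-SV}
\int_{\R^n\setminus A}\frac{\mathrm{d}y}{|x-y|^{n+sp}}\geq c\,|A|^{-sp/n}.
\end{equation}

\subsection{Weak solutions}
Let $U$ be open and $f\in L^1_{\mathrm{loc}}(U)$. A function $u\in W^{s,p}_{\mathrm{loc}}(U)\cap L^{p-1}_{sp}(\R^n)$ is a \emph{weak solution} of $\mathcal Lu=f$ in $U$ if
\[
\E(u,\varphi)\coloneqq\iint_{\R^n\times\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))k(x,y)\dd y\dd x=\int_Uf\varphi\dd x
\]
for every $\varphi\in C_c^\infty(U)$. For \eqref{eq-main} one takes $f=-b(\cdot,u)$.

If $G\Subset U$ is open and $\psi$ vanishes outside a compact set $S\subset G$, then H\"older's inequality on $G\times G$ gives
\begin{equation}\label{eq-cont}
|\E(u,\psi)|\leq\Lambda[u]_{W^{s,p}(G)}^{p-1}[\psi]_{W^{s,p}(G)}+C(S,G)\int_S\left(|u|^{p-1}+T(u)^{p-1}\right)|\psi|\dd x.
\end{equation}
By mollification, \eqref{eq-cont} and dominated convergence, the equation may therefore be tested with any bounded $\varphi\in W^{s,p}_{\mathrm{loc}}(U)$ that vanishes outside a compact subset of $U$. We call such $\varphi$ \emph{admissible} in $U$.

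Finally, put
\[
I(u,\varphi)=\iint_{\R^n\times\R^n}\frac{(u(x)-u(y))_+^{p-1}(\varphi(x)-\varphi(y))_+}{|x-y|^{n+sp}}\dd y\dd x.
\]
By symmetry, $\E(u,\varphi)$ is twice the integral over $\{u(x)>u(y)\}$. So whenever it converges absolutely,
\begin{equation}\label{eq-split}
2\Lambda^{-1}I(u,\varphi)-2\Lambda I(u,-\varphi)\leq\E(u,\varphi)\leq2\Lambda I(u,\varphi).
\end{equation}

\subsection{Capacity}
For a compact subset $S$ of an open set $U$, let $\mathrm{cap}_{t,q}(S,U)$ be the infimum of $[\psi]_{W^{t,q}(\R^n)}^q$ over all $\psi\in C_c^\infty(U)$ with $\psi\geq1$ on $S$. It is extended to open sets by taking the supremum over compact subsets, and then to all sets by taking the infimum over open supersets. A set $E$ has \emph{$(t,q)$-capacity zero} if $\mathrm{cap}_{t,q}(E\cap U,U)=0$ for every open $U$.

\begin{lemma}\label{lem-cap}
Let $t$, $q$, $E$ be as in Theorem~\ref{thm-rem}, and let $B\Subset\Omega$ be a ball that meets $E$. Then $tq\leq n$ and $|E\cap\overline B|=0$. Moreover, there are Lipschitz functions $\eta_j\colon\R^n\to[0,1]$, each equal to $1$ near $E\cap\overline B$, such that $\eta_j\to0$ a.e.\ and $\D\eta_j\to0$ in $L^{q/p}(B)$.
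\end{lemma}

\begin{proof}
Take a ball $U\Supset B$ and $\psi_j\in C_c^\infty(U)$ with $\psi_j\geq1$ on $E\cap\overline B$ and $[\psi_j]_{W^{t,q}(\R^n)}\to0$. Let $\eta_j=\min\{1,2(\psi_j)_+\}$. Keeping only the pairs in $U\times U^c$, we see that $\|\eta_j\|_{L^q}\leq C[\eta_j]_{W^{t,q}(\R^n)}\to0$. Hence $|E\cap\overline B|=0$, and $\eta_j\to0$ a.e.\ along a subsequence. If $tq>n$, then $W^{t,q}(\R^n)$ embeds continuously in $L^\infty(\R^n)$ by \cite[Theorem~8.2]{DNPV12}, which contradicts $\|\eta_j\|_{L^\infty}=1$.

The last claim is clear if $q=p$. If $q>p$, then $t>s$, and H\"older's inequality on $\{|x-y|\leq1\}$ gives
\[
\D\eta_j(x)\leq C\left(\int_{\R^n}\frac{|\eta_j(x)-\eta_j(y)|^q}{|x-y|^{n+tq}}\dd y\right)^{p/q}+\int_{|x-y|>1}\frac{|\eta_j(x)-\eta_j(y)|^p}{|x-y|^{n+sp}}\dd y.
\]
Both terms tend to $0$ in $L^{q/p}(B)$, the second by dominated convergence.
\end{proof}

The next standard lemma is needed only for Theorem~\ref{thm-iso}.

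\begin{lemma}\label{lem-ball}
For $0<2\rho\leq R$ there is a Lipschitz function $\phi$ with $\mathbf 1_{B_\rho}\leq\phi\leq\mathbf 1_{B_R}$ and
\[
[\phi]_{W^{s,p}(\R^n)}^p\leq C(n,s,p)\begin{cases}\rho^{n-sp}&\text{if }sp<n,\\ (\log(R/\rho))^{1-p}&\text{if }sp=n.\end{cases}
\]
In particular, $\{0\}$ has $(s,p)$-capacity zero.
\end{lemma}

\begin{proof}
For $sp<n$, rescale a fixed cut-off function. For $sp=n$, let $L=\log(R/\rho)$ and $\phi(x)=\min\{1,L^{-1}(\log(R/|x|))_+\}$. Since $|\phi(x)-\phi(y)|\leq L^{-1}|\log(|x|/|y|)|$, scaling gives $\D\phi(x)\leq CL^{-p}|x|^{-n}$. So the pairs with a point in $B_{2R}\setminus B_\rho$ contribute at most $CL^{1-p}$. The remaining pairs contribute at most $C(\rho/R)^n\leq CL^{1-p}$. For the last claim, mollify $\phi$ and let $\rho\to0$.
\end{proof}

\section{Regularity estimates}\label{sec-reg}

Fix $\delta\in(0,m'-1]$ and put $\beta=(1+\delta)(p-1)$, so that $\beta\leq\gamma$. In this section, constants depend only on $n$, $s$, $p$, $\Lambda$, $\varepsilon$ and $\delta$.

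\begin{definition}
A function $v$ is \emph{normalized} if the following hold for some compact set $S$, possibly empty, and some kernel satisfying \eqref{eq-ell}.
\begin{itemize}
\item[(N1)] $\mathcal Lv=g$ weakly in $B_2\setminus S$, where $|g|\leq W(1+|v|)^{p-1}$ and $\|W\|_{L^m(B_2)}\leq1$.
\item[(N2)] There are Lipschitz functions $\eta_j\colon\R^n\to[0,1]$, each equal to $1$ near $S$, such that $\eta_j\to0$ a.e.\ and $\int_{B_2}(1+v_+)^\beta\,\D\eta_j\dd x\to0$.
\item[(N3)] $T(v_+)\leq2$.
\end{itemize}
\end{definition}

Condition (N1) is obtained by scaling. Suppose that $\mathcal Lu=f$ in $B_{2r}(x_0)\setminus E$ with $|f|\leq V(1+|u|)^{p-1}$, and let $a\in\R$ and $\kappa>0$. Then $v=a\pm u(x_0+r\,\cdot)/\kappa$ solves the equation with kernel $r^{n+sp}k(x_0+rx,x_0+ry)$ and $g=\pm r^{sp}\kappa^{1-p}f(x_0+r\,\cdot)$. Thus $v$ satisfies (N1) as soon as
\begin{equation}\label{eq-scale}
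r^\varepsilon\|V\|_{L^m}(1+|a|+1/\kappa)^{p-1}\leq1.
\end{equation}

\subsection{A Caccioppoli-type estimate}

\begin{lemma}\label{lem-Cacc}
Let $v$ be normalized, $0<r<R\leq2$, $l\geq0$ and $\lambda>0$. Put
\[
A=B_R\cap\{v>l+\lambda\},\qquad Z=\int_A\Big(\frac{1+v}\lambda\Big)^\gamma\dd x.
\]
There is a function $\varphi\geq0$ that vanishes outside $A$, equals $1-(\lambda/(v-l))^\delta$ in $A\cap B_r$, and satisfies
\[
I(v,\varphi)\leq C(R-r)^{-n-sp}\lambda^{p-1}\big(Z+Z^{1/m'}\big).
\]
\end{lemma}

\begin{proof}
Choose $\zeta$ with $\mathbf 1_{B_r}\leq\zeta\leq\mathbf 1_{B_{(R+r)/2}}$ and Lipschitz constant $2/(R-r)$, so that $\D\zeta\leq C(R-r)^{-sp}$. Define
\[
h(z)=\Big(\frac{\lambda}{\max\{z-l,\lambda\}}\Big)^\delta,\qquad\varphi=(\zeta-h(v))_+,\qquad\zeta_j=\zeta-\eta_j,\qquad\varphi_j=(\zeta_j-h(v))_+.
\]
The function $h$ is Lipschitz, positive, and equal to $1$ on $(-\infty,l+\lambda]$. Hence $\varphi$ has the stated form, $0\leq\varphi_j\leq\mathbf 1_A$, and $\varphi_j$ is admissible in $B_2\setminus S$. By \eqref{eq-split} and (N1),
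\[
I(v,\varphi_j)\leq CI(v,-\varphi_j)+C\int_AW(1+v)^{p-1}\dd x.
\]

A pair $(x,y)$ contributes to $I(v,-\varphi_j)$ only if $v(x)>v(y)$ and $\varphi_j(y)>\varphi_j(x)$. Then $\varphi_j(y)>0$, so $y\in A\cap B_{(R+r)/2}$ and
\[
\big[\varphi_j(y)-\varphi_j(x)\big]+\big[h(v(y))-h(v(x))\big]\leq\zeta_j(y)-\zeta_j(x).
\]
Both brackets are positive, so each is at most $|\zeta_j(x)-\zeta_j(y)|$. By the mean value theorem, the second bracket is at least $\delta\lambda^\delta v(x)^{-1-\delta}(v(x)-v(y))$. Therefore
\begin{equation}\label{eq-key}
(v(x)-v(y))^{p-1}(\varphi_j(y)-\varphi_j(x))\leq(\lambda/\delta)^{p-1}(v(x)/\lambda)^\beta\,|\zeta_j(x)-\zeta_j(y)|^p.
\end{equation}
We use \eqref{eq-key} when $x\in B_R$, in which case $x\in A$. When $x\notin B_R$, we bound its left-hand side by $v_+(x)^{p-1}$ and use $|x-y|\geq(R-r)(1+|x|)/8$ together with (N3). Since $|A|\leq\int_A(1+v)^{p-1}\dd x$, this gives
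\[
I(v,\varphi_j)\leq C\lambda^{p-1}\int_A\Big(\frac v\lambda\Big)^\beta(\D\zeta+\D\eta_j)\dd x+\frac{C}{(R-r)^{n+sp}}\int_A(1+W)(1+v)^{p-1}\dd x.
\]
The term containing $\D\eta_j$ tends to $0$ by (N2). Moreover, $\int_A(v/\lambda)^\beta\dd x\leq Z$, and the last integral is at most $C\lambda^{p-1}Z^{1/m'}$ by H\"older's inequality. Since $\varphi_j\to\varphi$ a.e., Fatou's lemma completes the proof.
\end{proof}

\subsection{A De Giorgi lemma}

\begin{proposition}\label{prop-DG}
There are constants $\nu,N>0$ such that a normalized function $v$ satisfies $v\leq1$ a.e.\ in $B_{1/2}$ under either of the following conditions:
\begin{itemize}
\item[(a)] $\int_{B_1}v_+^\gamma\dd x\leq\nu$;
\item[(b)] $v\leq2$ a.e.\ in $B_2$ and $T(v_-)\geq N$.
\end{itemize}
\end{proposition}

\begin{proof}
We keep the notation of Lemma~\ref{lem-Cacc} and set $Q=2^{1/\delta}$ and $A'=B_r\cap\{v>l+Q\lambda\}$. Then $\varphi\geq1/2$ in $A'$ and $|A'|\leq|A|\leq Z$.

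(a) Restricting $I(v,\varphi)$ to $A'\times(B_R\setminus A)$, where $v(x)-v(y)\geq(Q-1)\lambda$, and using \eqref{eq-SV}, we get
\[
I(v,\varphi)\geq\lambda^{p-1}|A'|\left(cZ^{-sp/n}-C(R-r)^{-sp}\right)
\]
whenever $|A'|>0$. If $Z\leq1$, then Lemma~\ref{lem-Cacc} and \eqref{eq-exp} yield
\begin{equation}\label{eq-level}
|A'|\leq C(R-r)^{-n-sp}Z^{1+\varepsilon/n}.
\end{equation}
If $Z>1$, then \eqref{eq-level} follows from $|A'|\leq Z$.

Let $r_j=(1+2^{-j})/2$, $l_j=1-2^{-j}$ and $Y_j=\int_{B_{r_j}}(v-l_j)_+^\gamma\dd x$. For $\sigma>2^{-j-1}$, apply \eqref{eq-level} with $r=r_{j+1}$, $R=r_j$, $l=l_j$ and $\lambda=\sigma/Q$. In $A$ we have $1+v\leq C2^j(v-l_j)$, so $Z\leq C^{j+1}\sigma^{-\gamma}Y_j$. Hence
\[
|B_{r_{j+1}}\cap\{v>l_j+\sigma\}|\leq C^{j+1}(\sigma^{-\gamma}Y_j)^{1+\varepsilon/n}.
\]
Multiplying by $\gamma(\sigma-2^{-j-1})^{\gamma-1}$ and integrating over $\sigma>2^{-j-1}$, we obtain $Y_{j+1}\leq C_1^{j+1}Y_j^{1+\varepsilon/n}$ for some $C_1>1$. If $Y_0\leq\nu$ and $\nu$ is small, then $Y_j\leq\nu C_1^{-jn/\varepsilon}$ by induction. Thus $v\leq1$ a.e.\ in $B_{1/2}$.

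(b) Take $r=1$, $R=2$ and $l=0$, and define $\lambda$ by $|B_1|(Q\lambda)^\gamma=\nu/2$. Then $Z\leq C$. Restricting $I(v,\varphi)$ to $A'\times\{v<0\}$, where $v(x)-v(y)\geq v_-(y)$ and $|x-y|\leq1+|y|$, we get $|A'|\,T(v_-)^{p-1}\leq C$. Therefore $\int_{B_1}v_+^\gamma\dd x\leq\nu/2+CN^{1-p}$, and (a) applies when $N$ is large.
\end{proof}

\section{Removable singularity}\label{sec-rem}

\begin{proof}[Proof of Theorem~\ref{thm-rem}]
Fix $x_0\in E$ and a ball $B\Subset\Omega$ centered at $x_0$, and take $\eta_j$ from Lemma~\ref{lem-cap}. We may decrease $\delta$ so that $\delta\leq m'-1$. Since $tq\leq n$, we have $q/p<m$, that is, $\gamma<\theta$. Hence $u\in L^\gamma(B)$. Also $(1+|u|)^\beta$ lies in $L^{q/(q-p)}(B)$, so
\[
\int_B(1+|u|)^\beta\,\D\eta_j\dd x\to0.
\]
Write $u_r=u(x_0+r\,\cdot)$ and let $r$ be so small that $B_{2r}(x_0)\subset B$. Then every function $a\pm u_r/\kappa$ satisfies (N2). It satisfies (N1) if \eqref{eq-scale} holds with $V=b_1+b_2$.

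\emph{Step 1: $u$ is bounded near $x_0$.} Fix a small $r$. For large $\kappa$, the functions $\pm u_r/\kappa$ are normalized and satisfy condition (a) of Proposition~\ref{prop-DG}. Thus $|u|\leq\kappa$ a.e.\ in $B_{r/2}(x_0)$.

\emph{Step 2: $u$ has finite energy near $x_0$.} Decrease $r$ so that $u_r$ is bounded in $B_2$. For large $\kappa$, the function $v=1+u_r/\kappa$ is normalized and $1/2<v<2$ a.e.\ in $B_2$. Apply Lemma~\ref{lem-Cacc} with radii $1$ and $2$, $l=0$ and $\lambda=1/2$. In $B_1$ we have $\varphi=1-(2v)^{-\delta}$, whose derivative with respect to $v$ is bounded below by a positive constant. Hence $[v]_{W^{s,p}(B_1)}^p\leq CI(v,\varphi)<\infty$. So $u\in W^{s,p}(G)$ for $G=B_r(x_0)$.

\emph{Step 3: $u$ solves the equation in $G$.} This is the usual approximation, as in \cite{KL24,BBK25}. For $\psi\in C_c^\infty(G)$, the function $\psi-\psi\eta_j$ is admissible in $G\setminus E$. We have $\psi\eta_j\to0$ boundedly a.e.\ and
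\[
[\psi\eta_j]_{W^{s,p}(G)}^p\leq C\int_G(\D\eta_j+\eta_j^p)\dd x\to0.
\]
Thus $\E(u,\psi\eta_j)\to0$ by \eqref{eq-cont}. Also $\int b(x,u)\psi\eta_j\dd x\to0$, because $b(\cdot,u)\in L^1(G)$ by Step~1. Hence the equation holds for $\psi$.

\emph{Step 4: $u$ has an essential limit at $x_0$.} Let $\underline u$ and $\overline u$ be the essential lower and upper limits of $u$ at $x_0$, which are finite by Step~1. For a fixed $\kappa>0$, put
\[
v=\frac32+\frac{u_r-\overline u}\kappa,\qquad\tilde v=\frac32+\frac{\underline u-u_r}\kappa.
\]
There is $\rho>0$, independent of $r$, such that $v,\tilde v\leq7/4$ a.e.\ in $B_{\rho/r}$. The complement of this ball contributes $O(r^{sp})$ to $T(v_+)^{p-1}$ and $T(\tilde v_+)^{p-1}$. So for small $r$ both functions are normalized and at most $2$ in $B_2$. Their essential suprema over $B_{1/2}$ are at least $3/2$. By Proposition~\ref{prop-DG}(b), we must have $T(v_-)<N$ and $T(\tilde v_-)<N$. But
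\[
(\overline u-\underline u)/\kappa=3-v-\tilde v\leq3+v_-+\tilde v_-\quad\text{a.e.\ in }\R^n.
\]
Applying $T$ gives $\overline u-\underline u\leq C(1+N)\kappa$, with $C=C(p)$. As $\kappa$ is arbitrary, $\overline u=\underline u$.

By Steps 2 and 3 and a partition of unity, $u$ is a weak solution in $\Omega$. By Step~4, $u$ has a finite essential limit at every point of $\Omega$. These limits define a continuous function, which equals $u$ outside the null set $E$.
\end{proof}

\section{Isolated singularity}\label{sec-iso}

\emph{In this section, $u$ is as in Theorem~\ref{thm-iso} and its singularity is not removable. Constants may depend on $u$.} After a dilation, we may assume that $B_2\Subset\Omega$. Choose $c_1$ with $u+c_1\geq1$ in $B_2\setminus\{0\}$, and define
\[
w=u+c_1\quad\text{in }B_2,\qquad w=1\quad\text{outside }B_2.
\]
Changing the values outside $B_2$ alters $\mathcal Lu(x)$, for $x\in B_1$, by an integral over $B_2^c$ of size at most $Cw(x)^{p-1}$. Hence
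\[
\mathcal Lw=f\quad\text{in }B_1\setminus\{0\},\qquad|f|\leq Vw^{p-1},\qquad V=C(1+b_1+b_2)\in L^m(B_1).
\]
The function $w\geq1$ is bounded outside every neighborhood of $0$. It is unbounded near $0$, by Lemma~\ref{lem-ball} and Theorem~\ref{thm-rem} with $q=p$. We begin with a Harnack inequality that includes a minimum principle.

\begin{lemma}\label{lem-Har}
We have $w(x)\leq Cw(y)$ whenever $0<|y|\leq|x|$. In particular, $w(y)\to\infty$ as $y\to0$.
\end{lemma}

\begin{proof}
We may assume that $r=4|x|$ is so small that \eqref{eq-scale} holds in both applications below. Put $T_r=T(w(r\,\cdot))$ and $\kappa=\inf_{B_{r/2}\setminus\{0\}}w\geq1$. The function $v=2-w(r\,\cdot)/(2\kappa)$ is at most $2$, and it is normalized with $S=\{0\}$ by Lemmas~\ref{lem-ball} and~\ref{lem-cap}. It exceeds $1$ on a nonempty open subset of $B_{1/2}$. So $T(v_-)<N$ by Proposition~\ref{prop-DG}(b), which gives $T_r\leq C\kappa\leq Cw(y)$.

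It remains to show that $w(x)\leq CT_r$. Let $d(\xi)=r/8-|\xi-x|$, let $z$ maximize $d^nw^{p-1}$ over $\overline{B_{r/8}(x)}$, and let $\rho=d(z)/2$. The function $v=2w(z+\rho\,\cdot)/w(z)$ satisfies (N1) and (N2) with $S=\emptyset$. By the choice of $z$ we have $v\leq C$ in $B_1$, so $\int_{B_1}v^\gamma\leq CT(v)^{p-1}$. Since $v$ is continuous at $0$ and $v(0)=2$, Proposition~\ref{prop-DG}(a) shows that $T(v)\geq c>0$. On the other hand, the inequality $r+|\xi|\leq(2r/\rho)(\rho+|\xi-z|)$ gives
\[
T(v)^{p-1}\leq C(r/\rho)^n\,(T_r/w(z))^{p-1}.
\]
Therefore $(r/8)^nw(x)^{p-1}\leq(2\rho)^nw(z)^{p-1}\leq Cr^nT_r^{p-1}$.
\end{proof}

Let $\mathcal T$ be the class of bounded $\varphi\in W^{s,p}_{\mathrm{loc}}(B_1\setminus\{0\})$ that equal $1$ near $0$ and vanish outside a compact subset of $B_1$. For such $\varphi$, the integral $\E(w,\varphi)$ converges absolutely. Indeed, nearby points with $\varphi(x)\neq\varphi(y)$ lie in a compact subset of $B_1\setminus\{0\}$, where H\"older's inequality applies, and the other pairs are controlled by $T(w)$. The difference of two members of $\mathcal T$ is admissible in $B_1\setminus\{0\}$, so
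\[
\overline K\coloneqq\E(w,\varphi)+\int_{B_1}f(1-\varphi)\dd x
\]
is the same for all $\varphi\in\mathcal T$.

Put $a_*=\sup_{|x|\geq1/2}w$. For $a_*\leq a<a'$, the truncation
\[
\varphi_{a,a'}=\min\{1,(w-a)_+/(a'-a)\}
\]
belongs to $\mathcal T$ by Lemma~\ref{lem-Har}. Since $I(w,-\varphi_{a,a'})=0$, inequalities \eqref{eq-SV} and \eqref{eq-split} give
\begin{equation}\label{eq-flux}
(a'-a)^{p-1}|\{w\geq a'\}|\,|\{w>a\}|^{-sp/n}\leq CI(w,\varphi_{a,a'})\leq C\E(w,\varphi_{a,a'}).
\end{equation}
Let $a_i$ be the least number with $|\{w>a_i\}|\leq2^{-in}$. Then $a_i\uparrow\infty$. We consider only indices $i$ so large that $a_{i-1}>a_*$. For these, $|\{w\geq a_i\}|\geq2^{-in}$, so \eqref{eq-flux} yields
\begin{equation}\label{eq-rec}
a_i-a_{i-1}\leq C2^{i\tau}\E(w,\varphi_{a_{i-1},a_i})^{1/(p-1)}\qquad\text{if }a_{i-1}<a_i.
\end{equation}
Finally, let $F_i=1+\int_{B_1\cap\{w\leq a_i\}}|f|\dd x$. By H\"older's inequality and \eqref{eq-exp},
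\begin{equation}\label{eq-F}
F_i-F_{i-1}\leq C2^{-i(n-sp+\varepsilon)}a_i^{p-1}.
\end{equation}

\begin{lemma}\label{lem-up}
We have $f\in L^1(B_1)$ and $a_i\leq C\Gamma(2^{-i})$. Moreover, $w(x)\leq C\Gamma(|x|)$ near $0$.
\end{lemma}

\begin{proof}
By the definition of $\overline K$, we have $\E(w,\varphi_{a_{i-1},a_i})\leq|\overline K|+F_i$. Summing \eqref{eq-rec} gives $a_i\leq CF_i^{1/(p-1)}\Gamma(2^{-i})$. Then \eqref{eq-F} implies $(1-C2^{-i\varepsilon/2})F_i\leq F_{i-1}$, so the sequence $F_i$ is bounded. This proves the first two claims. Given a small $x\neq0$, let $i$ be the least index with $2^{-in}<|B_{|x|}|$. Some $y$ with $0<|y|<|x|$ satisfies $w(y)\leq a_i$. By Lemma~\ref{lem-Har}, $w(x)\leq Ca_i\leq C\Gamma(|x|)$.
\end{proof}

We can now define
\[
K\coloneqq\overline K-\int_{B_1}f\dd x=\E(w,\varphi)-\int_{B_1}f\varphi\dd x\qquad(\varphi\in\mathcal T).
\]

\begin{lemma}\label{lem-pos}
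The number $K$ is positive.
\end{lemma}

\begin{proof}
If $K\leq0$, then $\E(w,\varphi_{a_{i-1},a_i})\leq\int_{\{w>a_{i-1}\}}|f|\dd x$. So \eqref{eq-rec} and \eqref{eq-F} give
\[
(a_i-a_{i-1})^{p-1}\leq C2^{i(n-sp)}\sum_{j\geq i}2^{-j(n-sp+\varepsilon)}a_j^{p-1}.
\]
Put $\varepsilon'=\varepsilon/(p-1)$. For $\sigma<\tau+\varepsilon'$, this inequality shows that $a_i=O(2^{i\sigma})$ implies $a_i-a_{i-1}=O(2^{i(\sigma-\varepsilon')})$. By Lemma~\ref{lem-up}, we may start from some $\sigma\in(\tau,\tau+\varepsilon')$ that is not an integer multiple of $\varepsilon'$. After finitely many repetitions the exponent becomes negative. Then $a_i$ is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-iso}]
In view of Lemma~\ref{lem-up}, only the lower bound for $w$ remains. Choose $R_0\leq1/2$ with $w>a_*$ in $B_{R_0}\setminus\{0\}$. For $r<R_0$, let $M=\sup_{|x|\geq r}w$ and $D=B_{R_0}\setminus B_r$. In $D$ we have $\varphi_{a_*,M}=(w-a_*)/(M-a_*)$, and hence
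\[
[w]_{W^{s,p}(D)}^p\leq2M\,I(w,\varphi_{a_*,M})\leq CM(K+\|f\|_{L^1(B_1)})\leq CM.
\]
Let $4r\leq2\rho\leq R\leq R_0/2$, and take $\phi\in\mathcal T$ from Lemma~\ref{lem-ball}. A pair $(x,y)$ contributes to $I(w,\phi)$ only if $x\in B_R$ and $y\notin B_\rho$. So either $y\notin B_{R_0}$, or $x\in B_r$, or $x,y\in D$. In the first two cases we bound the numerator by $w(x)^{p-1}$, and in the third we use H\"older's inequality. By \eqref{eq-split},
\[
K\leq C\int_{B_R}(|f|+w^{p-1})\dd x+\frac C{\rho^{sp}}\int_{B_r}w^{p-1}\dd x+CM^{(p-1)/p}[\phi]_{W^{s,p}(\R^n)},
\]
with $C$ independent of $r$, $\rho$ and $R$.

Since $K>0$, we can fix $R$ so that the first term is at most $K/3$. By Lemma~\ref{lem-up}, the second term is at most $C\rho^{-sp}r^n\Gamma(r)^{p-1}$. Take $\rho=Lr$ with a large fixed $L$ if $sp<n$, and $\rho=\sqrt r$ if $sp=n$. In both cases, for small $r$, the second term is at most $K/3$ and $[\phi]_{W^{s,p}(\R^n)}^p\leq C\Gamma(r)^{1-p}$. It follows that $M\geq c\,\Gamma(r)$. By Lemma~\ref{lem-Har}, $w(y)\geq M/C$ for all $|y|=r$. Since $u=w-c_1$ near $0$ and $\Gamma(r)\to\infty$ as $r\to0$, the theorem follows.
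\end{proof}

\begin{thebibliography}{99}

\bibitem{BBK25} A.~Bj\"orn, J.~Bj\"orn and M.~Kim, \emph{Semiregular and strongly irregular boundary points for nonlocal Dirichlet problems}, arXiv:2506.23188.

\bibitem{CCV11} L.~Caffarelli, C.~H.~Chan and A.~Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. \textbf{24} (2011), 849--869.

\bibitem{CS09} L.~Caffarelli and L.~Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 597--638.

\bibitem{Coz17} M.~Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. \textbf{272} (2017), 4762--4837.

\bibitem{DNPV12} E.~Di~Nezza, G.~Palatucci and E.~Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

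\bibitem{KM94} T.~Kilpel\"ainen and J.~Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. \textbf{172} (1994), 137--161.

\bibitem{Kim25} M.~Kim, \emph{Removable singularities for nonlocal minimal graphs}, arXiv:2501.14299.

\bibitem{KL24} M.~Kim and S.-C.~Lee, \emph{Singularities of solutions of nonlocal nonlinear equations}, arXiv:2410.13292.

\bibitem{KL25} M.~Kim and S.-C.~Lee, \emph{Liouville theorem for singular solutions to nonlocal equations}, arXiv:2507.09587.

\bibitem{KMS15} T.~Kuusi, G.~Mingione and Y.~Sire, \emph{Nonlocal equations with measure data}, Comm. Math. Phys. \textbf{337} (2015), 1317--1368.

\bibitem{SV14} O.~Savin and E.~Valdinoci, \emph{Density estimates for a variational model driven by the Gagliardo norm}, J. Math. Pures Appl. \textbf{101} (2014), 1--26.

\bibitem{Ser64} J.~Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. \textbf{111} (1964), 247--302.

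\bibitem{Ser65} J.~Serrin, \emph{Isolated singularities of solutions of quasi-linear equations}, Acta Math. \textbf{113} (1965), 219--240.

\bibitem{Tal79} G.~Talenti, \emph{Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces}, Ann. Mat. Pura Appl. \textbf{120} (1979), 159--184.

\end{thebibliography}

\end{document}
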